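\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ex}{ex}

\title{Missing edges in flag spheres and pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Joins of cycles are conjectured to maximize the face numbers of odd-dimensional flag manifolds. Adamaszek and Hladk\'y asked whether this extends to flag weak pseudomanifolds with many vertices. We show that it does not, in any odd dimension at least $3$, and that from dimension $9$ on it fails already for edges. In the positive direction, we prove the conjectured edge bound for all flag homology $(2m-1)$-manifolds with at most $9m$ vertices. The proof tests a fractional weighting of the complement of the $1$-skeleton against a facet.
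\end{abstract}
\maketitle

\section{Introduction}
A flag complex is determined by its missing edges. They form a graph $G$, the complement of the $1$-skeleton, and the faces are the stable sets of $G$. For $n\ge 4m$, let $J_m(n)$ be the join of $m$ cycles with $n$ vertices in total, whose lengths differ by at most one. This flag $(2m-1)$-sphere is expected to play the role of the cyclic polytope in the flag setting.

\begin{conjecture}[Upper bound conjecture \cite{NP,LuN,AH}]\label{conj:UBC}
Let $\Delta$ have $n$ vertices.

(i) If $\Delta$ is a flag homology $(2m-1)$-manifold, then $f_i(\Delta)\le f_i(J_m(n))$ for all $i$.

(ii) If $\Delta$ is a flag homology $2m$-sphere, then $f_1(\Delta)\le f_1(\Sigma J_m(n-2))$.
\end{conjecture}

Gal \cite{Gal} proved this for spheres of dimension at most $4$, and Zheng \cite{Z1,Z2} for manifolds of dimensions $3$ and $5$. Adamaszek and Hladk\'y \cite{AH} proved (i) for $n\ge n_0(m)$, where $n_0$ comes from the removal lemma. At the other end of the range, the inequality $\gamma_2\le\binom{\gamma_1}{2}$ of Labb\'e and Nevo \cite{LaN} gives the edge bound for spheres when $n\le 5m$ in (i), and when $n\le 5m+2$ in (ii).

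How much topology does the conjecture need? Adamaszek \cite{Ad} proved the edge bound, for large $n$, in a class of flag weak pseudomanifolds, and Zheng \cite{Z1} proved (i) for $3$-dimensional Eulerian complexes. The general question is \cite[Problem 17(i)]{AH}, which we quote in the form given in \cite[Sec.~1]{Z1}.

\begin{problem}[Adamaszek--Hladk\'y]\label{prob:AH}
Does Conjecture~\ref{conj:UBC}(i) hold for all flag weak $(2m-1)$-pseudomanifolds with sufficiently many vertices?
\end{problem}

We answer it in the negative for every $m\ge2$.

\begin{theorem}\label{thm:pseudo}
Fix $d\ge4$ and let $r=\lfloor 2(d-1)/3\rfloor$. For arbitrarily large $n$ there is a flag weak $(d-1)$-pseudomanifold $\Delta$ on $n$ vertices with
\[
f_1(\Delta)\ge\Big(1-\frac1r-o(1)\Big)\frac{n^2}{2}
\qquad\text{and}\qquad
f_{d-1}(\Delta)\ge(4-o(1))\Big(\frac nr\Big)^r .
\]
If $d=2m$ and $n$ is large, then $f_{d-1}(\Delta)>f_{d-1}(J_m(n))$. If also $m\ge5$, then $f_i(\Delta)>f_i(J_m(n))$ for all $1\le i\le d-1$.
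\end{theorem}

So a proof of Conjecture~\ref{conj:UBC} must use more than the fact that each ridge lies in two facets. That fact is the only one behind an idea of Chudnovsky and Nevo \cite{CN}. They deduce a face number inequality from a fractional statement about $G$, the existence of a half-integral perfect matching, and they prove this statement by testing sets of vertices against a facet. We apply a similar test to the number of edges, with weights on the vertices of $G$ and with one topological fact added, the van Kampen--Flores theorem.

\begin{theorem}\label{thm:edges}
Let $\Delta$ have $n$ vertices and dimension $d-1$.

(i) If $\Delta$ is a flag homology manifold, $d=2m$ and $n\le 9m$, then $f_1(\Delta)\le f_1(J_m(n))$.

(ii) If $\Delta$ is a flag homology sphere, $d=2m+1\ge3$ and $n\le 6m+2$, then $f_1(\Delta)\le f_1(\Sigma J_m(n-2))$.

(iii) In both cases, with no restriction on $n$, we have $f_1(\Delta)\le\big(1-\frac{3}{2d}\big)\frac{n^2}{2}+n$.
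\end{theorem}

Part (i) says that $\gamma_2$ obeys Tur\'an's bound for $K_{m+1}$-free graphs on $\gamma_1$ vertices whenever $\gamma_1\le5m$. The bound of \cite{LaN} covers $\gamma_1\le m$. In (iii), the conjecture would allow $\frac{3}{2d}$ to be replaced by $\frac2d$.

The proof rests on a result about graphs. A \emph{packing} in $G$ is a set $W$ of vertices such that every component of $G[W]$ is a triangle or a single vertex. If there are $a$ triangles and $b$ single vertices, its \emph{value} is $2a+b$. Let $\kappa(G)$ be the largest value of a packing.

\begin{theorem}\label{thm:graph}
Every graph $G$ of maximum degree at most $6$ satisfies
\begin{equation}\label{eq:main}
\sum_{v\in V(G)}\frac{2}{\deg v+3}\le\kappa(G).
\end{equation}
In an arbitrary graph, the left-hand side is at most $\frac43\kappa(G)$.
\end{theorem}

For regular triangle-free graphs, \eqref{eq:main} is Fajtlowicz's bound \cite{Fa} on the stability number. Our proof begins with his count of private neighbors, applied to a weighting chosen as in Motzkin--Straus \cite{MS}. To our recollection, these two ingredients were first combined by Abiad, Kumar and Pragada, in their proof of a local version of Fajtlowicz's bound conjectured by Kelly and Postle. The step that turns private neighbors into triangles appears to be new.

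\begin{problem}[Degree bound]\label{prob:degree}
Does \eqref{eq:main} hold for every graph?
\end{problem}

By Proposition~\ref{prop:implies}, a positive answer would give the edge case of Conjecture~\ref{conj:UBC}(i) in full. We do not achieve this. Theorem~\ref{thm:edges} is a partial result on Conjecture~\ref{conj:UBC}, and it does not address higher face numbers or uniqueness of the maximizer. Also, Theorem~\ref{thm:pseudo} does not decide Problem~\ref{prob:AH} for edges alone when $m\le4$, or for normal pseudomanifolds.

\textbf{Outline.} Sec.~\ref{sec:prelim} fixes notation and records the count against a facet. Sec.~\ref{sec:UBC} derives Theorem~\ref{thm:edges} from Theorem~\ref{thm:graph}, which is proved in Sec.~\ref{sec:weights}. Sec.~\ref{sec:pseudo} contains the construction for Theorem~\ref{thm:pseudo}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}
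We write $\Delta[U]$ for the subcomplex induced on a vertex set $U$, $\lk_\sigma\Delta$ for the link of a face $\sigma$, and $\Sigma\Delta$ for the suspension. In a flag complex, links are induced subcomplexes, and so are flag. A pure $(d-1)$-dimensional complex is a \emph{weak pseudomanifold} if each \emph{ridge}, that is, each face with $d-1$ vertices, lies in exactly two facets. Joins of flag weak pseudomanifolds are flag weak pseudomanifolds.

All homology is taken over $\mathbb F_2$. A pure $(d-1)$-dimensional complex is a \emph{homology manifold} if $\lk_\sigma\Delta$ has the homology of $S^{d-1-|\sigma|}$ for every nonempty face $\sigma$. It is a \emph{homology sphere} if this also holds for $\sigma=\emptyset$. Triangulated closed manifolds and integral homology manifolds are included. In a homology $(d-1)$-sphere with vertex set $V$, Alexander duality reads
\begin{equation}\label{eq:Alex}
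\widetilde H_i(\Delta[V\setminus U])\cong\widetilde H^{\,d-2-i}(\Delta[U])\qquad\text{for all }U\subseteq V .
\end{equation}

\subsection{Face numbers and the complement graph}
Let $f_i(\Delta)$ be the number of $i$-dimensional faces, and let $n=f_0(\Delta)$. The first entries of the $\gamma$-vector are $\gamma_1=n-2d$ and $\gamma_2=f_1-(2d-3)n+2d(d-2)$.

Let $G_\Delta$ be the complement of the $1$-skeleton of $\Delta$, so that $f_1(\Delta)=\binom n2-e(G_\Delta)$. Degrees and open neighborhoods $N(v)$ refer to this graph. The following count is the model for Sec.~\ref{sec:weights}; compare \cite[Sec.~4]{CN} and \cite[Sec.~5]{Z1}.

\begin{lemma}\label{lem:facet}
Let $F$ be a facet of a flag weak $(d-1)$-pseudomanifold on $n$ vertices. Then $n\ge2d$ and $\sum_{v\in F}(\deg v+3)\ge2n$.
\end{lemma}
\begin{proof}
By flagness, every vertex $u\notin F$ has a neighbor in $F$. Its only neighbor in $F$ is $v$ if and only if $(F\setminus\{v\})\cup\{u\}$ is a facet. For each $v\in F$ there is exactly one such $u$. Hence $n\ge2d$, and $\sum_{v\in F}\deg v\ge d+2(n-2d)$.
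\end{proof}

When $m$ divides $n$, the edge case of Conjecture~\ref{conj:UBC}(i) says that the average of $\deg v+3$ over \emph{all} vertices is at least $2n/d$. Lemma~\ref{lem:facet} gives this on every facet. The difficulty is that every facet may contain vertices of unusually large degree.

For an integer $s$ and a graph $G$, put
\[
\phi_s(G)=(s-1)|V(G)|-e(G).
\]
This is additive over disjoint unions of graphs, hence over joins of complexes. For the complement of a cycle of length $\ell$ it equals $\ell(2s+1-\ell)/2$, which is $s(s+1)/2$ when $\ell\in\{s,s+1\}$. For a single edge it equals $2s-3$. Thus, if $s\ge4$ and $sm\le n\le(s+1)m$, then
\begin{equation}\label{eq:J}
\phi_s(G_{J_m(n)})=\frac{s(s+1)}2\,m,\qquad
\phi_s(G_{\Sigma J_m(n)})=\frac{s(s+1)}2\,m+2s-3 .
\end{equation}

\section{Towards the Upper bound conjecture}\label{sec:UBC}

We first bound $\kappa$ by the dimension. This is a form of the van Kampen--Flores theorem, which was also used in \cite{Ad,AH}. We give the standard deleted join argument (see \cite{Mat}), since we need it for homology spheres.

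\begin{proposition}\label{prop:VKF}
Let $\Delta$ be a flag homology $(d-1)$-sphere with $d\ge1$, or a flag homology $(d-1)$-manifold with $d\ge2$ even. Then $\kappa(G_\Delta)\le d$.
\end{proposition}
\begin{proof}
Suppose first that $\Delta$ is a homology sphere, with vertex set $V$. Its deleted join $X$ has vertex set $V\times\{+,-\}$ and a face $(\sigma\times\{+\})\cup(\tau\times\{-\})$ for each pair of disjoint faces $\sigma,\tau\in\Delta$.

Filter the augmented chain complex of $X$ by $|\sigma|$. Up to a shift in degree, the $i$th quotient is the direct sum of the augmented chain complexes of $\Delta[V\setminus\sigma]$, over all faces $\sigma$ with $|\sigma|=i$. For $i\ge1$ these are acyclic by \eqref{eq:Alex}. Hence $X$ has the homology of $\Delta$, and $H^i(X)=0$ for $i\ge d$.

Exchanging the signs is a free involution of $X$. Let $Y$ be the quotient, and let $w\in H^1(Y)$ be the class of the double cover. The Gysin sequence
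\[
H^i(X)\longrightarrow H^i(Y)\xrightarrow{\ \smile w\ }H^{i+1}(Y)
\]
shows that multiplication by $w$ is injective in all degrees $i\ge d$. As $Y$ is finite-dimensional, $H^d(Y)=0$, so $w^d=0$.

Let $W$ be a nonempty packing with $a$ triangles and $b$ single vertices. Then $\Delta[W]$ is the join of $a$ three-point complexes and $b$ points. Its deleted join is the join of $a$ hexagons and $b$ copies of $S^0$, each with the antipodal action. This is an antipodal $(2a+b-1)$-sphere inside $X$, so $w^{2a+b-1}\ne0$. Therefore $2a+b\le d$.

Now let $\Delta$ be a homology manifold with $d$ even, and suppose that $2a+b\ge d+1$. If $b\ge1$, let $v$ be a single vertex of the packing. Otherwise $2a\ge d+2$, and we let $v$ be a vertex of one of the triangles. In both cases, the components of $G_\Delta[W]$ that avoid $v$ form a packing of value at least $d$ for $\lk_v\Delta$. This link is a flag homology $(d-2)$-sphere, contradicting the first part.
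\end{proof}

Next we put \eqref{eq:main} in a linear form, where vertices of large degree can be discarded.

\begin{lemma}\label{lem:linear}
Let $s\ge2$, and suppose that \eqref{eq:main} holds for all graphs of maximum degree at most $s-2$. Then every graph $G$ satisfies $\phi_s(G)\le\frac{s(s+1)}4\,\kappa(G)$.
\end{lemma}
\begin{proof}
Deleting a vertex of degree at least $s-1$ does not decrease $\phi_s$ and does not increase $\kappa$. So we may assume that all degrees are at most $s-2$. Every positive integer $x$ satisfies $(x-s)(x-s-1)\ge0$, that is, $2s+1-x\le s(s+1)/x$. Take $x=\deg v+3$ and sum over $v$:
\[
2\phi_s(G)=\sum_v(2s-2-\deg v)\le s(s+1)\sum_v\frac1{\deg v+3}\le\frac{s(s+1)}{2}\,\kappa(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $G=G_\Delta$. By Theorem~\ref{thm:graph} (see Sec.~\ref{sec:weights}), Lemma~\ref{lem:linear} and Proposition~\ref{prop:VKF},
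\begin{equation}\label{eq:phi}
\phi_s(G)\le\frac{s(s+1)}4\,d\qquad\text{for }4\le s\le8 .
\end{equation}
Also $n\ge2d$, by Lemma~\ref{lem:facet}. Among complexes with $n$ vertices, a larger value of $\phi_s$ is the same as a larger value of $f_1$.

For (i), choose $s\in\{4,\dots,8\}$ with $sm\le n\le(s+1)m$. By \eqref{eq:J}, the right-hand side of \eqref{eq:phi} equals $\phi_s(G_{J_m(n)})$.

For (ii), choose $s\in\{4,5\}$ with $sm\le n-2\le(s+1)m$. Since $\phi_s(G)$ is an integer, \eqref{eq:phi} gives
\[
\phi_s(G)\le\frac{s(s+1)}2\,m+\Big\lfloor\frac{s(s+1)}4\Big\rfloor .
\]
The last term equals $2s-3$ for both values of $s$, so \eqref{eq:J} applies again.

For (iii), the second assertion of Theorem~\ref{thm:graph} gives $\sum_v1/(\deg v+3)\le2d/3$. By the Cauchy--Schwarz inequality,
\[
2e(G)+3n=\sum_v(\deg v+3)\ge\frac{3n^2}{2d}.
\]
Now substitute $f_1(\Delta)=\binom n2-e(G)$.
\end{proof}

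\begin{proposition}\label{prop:implies}
A positive answer to Problem~\ref{prob:degree} implies that $f_1(\Delta)\le f_1(J_m(n))$ for every flag homology $(2m-1)$-manifold $\Delta$ on $n$ vertices.
\end{proposition}
\begin{proof}
In that case Lemma~\ref{lem:linear} gives \eqref{eq:phi} for all $s\ge4$. Take $s=\lfloor n/m\rfloor$ and compare with \eqref{eq:J}.
\end{proof}

\section{Weighted stable sets}\label{sec:weights}
In this section we prove Theorem~\ref{thm:graph}. For vertex weights $y$ and a vertex set $U$, write $y(U)=\sum_{v\in U}y_v$. Call $y$ \emph{feasible} if all weights are positive and
\begin{equation}\label{eq:feasible}
3y_v+y(N(v))\le1\qquad\text{for every vertex }v .
\end{equation}

\begin{lemma}\label{lem:weights}
Let $y$ be a feasible weighting of a graph $G$ with vertex set $V$. Then $2y(V)\le\frac43\kappa(G)$. If all degrees are at most $6$, then $2y(V)\le\kappa(G)$.
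\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Consider the function
\[
\Phi(y)=2\sum_vy_v-3\sum_vy_v^2-2\sum_{uv\in E(G)}y_uy_v
\]
on the nonnegative orthant, where it attains a maximum. Evaluating at $y_v=1/(\deg v+3)$ and using $2y_uy_v\le y_u^2+y_v^2$, we see that
\[
\max\Phi\ge\sum_v\frac1{\deg v+3}.
\]
Let $y$ be a maximizer, with support $S$. For $v\in S$ the partial derivative vanishes, so $3y_v+y(N(v))=1$. Thus $y$ is feasible on $G[S]$. Multiplying these equations by $y_v$ and summing gives $\Phi(y)=y(S)$. Apply Lemma~\ref{lem:weights} to $G[S]$, and note that $\kappa(G[S])\le\kappa(G)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Among the stable sets of largest cardinality, let $I$ be one of largest weight. For $v\in I$, let $P_v$ consist of $v$ and the vertices whose only neighbor in $I$ is $v$. These sets are pairwise disjoint.

Each $P_v$ is a clique, since two nonadjacent vertices of $P_v$ could replace $v$ and enlarge $I$. Moreover, $v$ is a heaviest vertex of $P_v$, since any other vertex of $P_v$ can replace it.

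The \emph{excess} $\ex(P)$ of a vertex set $P$ is its weight after two heaviest vertices are removed, and is $0$ if $|P|\le2$. Put $q=\sum_{v\in I}\ex(P_v)$. By \eqref{eq:feasible} we have $y(P_v)\le1$, so $q\le|I|$.

\textbf{Testing against $I$.} Let $Q=\bigcup_{v\in I}P_v$. Every vertex outside $Q$ has at least two neighbors in $I$. Summing \eqref{eq:feasible} over $I$ gives
\[
|I|\ge3y(I)+y(Q\setminus I)+2y(V\setminus Q)=2y(V)-\sum_{v\in I}\big(y(P_v)-2y_v\big).
\]
As $v$ is heaviest in $P_v$, we have $y(P_v)-2y_v\le\ex(P_v)$. Hence
\begin{equation}\label{eq:test}
2y(V)\le|I|+q .
\end{equation}

\textbf{Turning excess into triangles.} We run a greedy process that shrinks the sets $P_v$. Initially all of them are \emph{active}. As long as some active set has at least three vertices, choose one, say $P_v$, whose third largest weight $t$ is as large as possible. Let $u,u'$ be two heaviest vertices of $P_v\setminus\{v\}$. Record the triangle $\{v,u,u'\}$, make $P_v$ inactive, and delete the neighbors of $u$ and of $u'$ from all other active sets.

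No vertex of $I$ is ever deleted, since $u$ and $u'$ have no neighbor in $I$ other than $v$. For the same reason, and because of the deletions, no edge joins two recorded triangles, or a recorded triangle and a vertex of $I$ outside it. So if the process takes $a$ steps, the triangles and the other $|I|-a$ vertices of $I$ form a packing. Thus
\begin{equation}\label{eq:pack}
\kappa(G)\ge|I|+a .
\end{equation}

The total excess of the active sets is $q$ at the start and $0$ at the end. We bound its decrease in one step. Let $\varepsilon=\ex(P_v)$ for the chosen set, so that $y(P_v)\ge\varepsilon+2t$. Making $P_v$ inactive costs $\varepsilon$.

Deleting a vertex $z$ from another active set $P$ costs at most $\min(y_z,t)$. Indeed, the cost is $0$ if $|P|\le2$. Otherwise it is the smaller of $y_z$ and the third largest weight in $P$. That weight is at most $t$ by our choice, and it does not increase under deletions.

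Let $x\in\{u,u'\}$ and $N_x=N(x)\setminus P_v$. Since $P_v$ is a clique and $y_x\ge t$, \eqref{eq:feasible} yields
\[
y(N_x)\le1-2y_x-y(P_v)\le1-4t-\varepsilon .
\]
Therefore the step costs at most $\varepsilon+2(1-\varepsilon)\le2$, and $a\ge q/2$. By \eqref{eq:test}, \eqref{eq:pack} and $q\le|I|$,
\[
2y(V)\le|I|+q\le\frac43\Big(|I|+\frac q2\Big)\le\frac43\,\kappa(G).
\]

If all degrees are at most $6$, then $|N_x|\le4$, because $x$ has at least two neighbors in $P_v$. The deletion of $N_x$ then costs at most
\[
\min(4t,\ 1-4t-\varepsilon)\le\frac{1-\varepsilon}2 .
\]
So each step costs at most $1$, and $a\ge q$. Now \eqref{eq:test} and \eqref{eq:pack} give $2y(V)\le\kappa(G)$.
\end{proof}

Complements of cycles of length at least $4$ attain equality in \eqref{eq:main}. So does the line graph of $K_{p,p+1}$, for every $p$. There the left-hand side is $p$, and a packing of value $k$ uses $2k$ of the $2p+1$ vertices of $K_{p,p+1}$, so $\kappa=p$. A solution of Problem~\ref{prob:degree} would have to be exact on both families.

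\section{Weak pseudomanifolds}\label{sec:pseudo}
Here we prove Theorem~\ref{thm:pseudo}. In this section, graphs are $1$-skeleta and not their complements. A matching is \emph{induced} if its vertices span no further edge. We use the following result.

\begin{theorem}[Alon, Moitra and Sudakov \cite{AMS}]\label{thm:AMS}
For arbitrarily large $N$ there is a graph with $N$ vertices and $\binom N2-o(N^2)$ edges whose edge set is partitioned into induced matchings, each of size $N^{1-o(1)}$.
\end{theorem}

Take two disjoint sets of $t=\lfloor N/2\rfloor$ vertices in such a graph, keep only the edges between them, and discard isolated vertices and empty matchings. This gives a bipartite graph $B$ with $(1-o(1))t^2$ edges, whose sides $A,A'$ have size $(1-o(1))t$. Its edges are partitioned into nonempty induced matchings $M_1,\dots,M_L$, where $L\le t^{1+o(1)}$.

As in the construction of Ruzsa and Szemer\'edi \cite{RS}, form a tripartite graph $\Theta$ on $A\sqcup A'\sqcup[L]$ by adding to $B$ the edges from each $j\in[L]$ to the vertices of $M_j$. Since $M_j$ is induced, the triangles of $\Theta$ are exactly the triples $\{a,a',j\}$ with $aa'\in M_j$. Hence every vertex of $\Theta$ lies in a triangle, every edge lies in exactly one, and there are $e(B)$ triangles.

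The class $[L]$ is too large for $\Theta$ to be dense. We therefore blow up $A$ and $A'$ until $[L]$ is negligible. One further class of vertices restores the uniqueness of extensions, and a single such class serves many copies of $\Theta$ at once.

Fix $g\ge1$ and let $u=\lfloor t^{1/(2g)}\rfloor$. Define a $(3g+1)$-partite graph $\Gamma$ as follows. For each $i\in[g]$ there is a \emph{group} of three classes,
\[
X_i=A\times[u],\qquad X'_i=A'\times[u],\qquad W_i=[L],
\]
with a new disjoint copy for each $i$. The second coordinate of a vertex of $X_i\cup X_i'$ is its \emph{label}, and forgetting labels projects each group onto $V(\Theta)$. The last class is $Z=[u]^{2g}$, with elements written $z=(z_1,z'_1,\dots,z_g,z'_g)$. The edges of $\Gamma$ are:
\begin{itemize}
\item all pairs of vertices from different groups;
\item the pairs within a group whose projections are adjacent in $\Theta$;
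\item for $z\in Z$ and $i\in[g]$, the pairs joining $z$ to all of $W_i$, to the vertices of $X_i$ with label $z_i$, and to the vertices of $X'_i$ with label $z'_i$.
\end{itemize}

\begin{lemma}\label{lem:unique}
Every clique of $\Gamma$ lies in a clique of size $3g+1$, and every clique of size $3g$ lies in exactly one. There are $u^{2g}e(B)^g$ cliques of size $3g+1$.
\end{lemma}
\begin{proof}
A clique of size $3g+1$ meets each class once. It amounts to an arbitrary $z\in Z$ together with an arbitrary triangle of $\Theta$ for each group, the labels being prescribed by $z$. This gives the count.

Let $K$ be any clique. If $K$ meets $Z$, let $z$ be its vertex there. Otherwise choose $z$ to agree with the labels that occur in $K$. This is possible because $K$ has at most one vertex in each class. In each group, the projection of $K$ is a clique of $\Theta$, which we extend to a triangle. Together with $z$, these triangles give a clique of size $3g+1$ containing $K$.

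If $|K|=3g$, then $K$ misses exactly one class. If this class is $Z$, the labels in $K$ determine the missing vertex. Otherwise $K$ projects to an edge of $\Theta$ in the group concerned. The unique triangle on this edge determines the projection of the missing vertex, and $z$ determines its label, if it has one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Write $d-1=3g+c$ with $g\ge1$ and $c\in\{0,1,2\}$. Then $r=2g$ if $c\le1$, and $r=2g+1$ if $c=2$.

Replace each vertex of $\Gamma$ by two nonadjacent twins, and let $\Delta_0$ be the clique complex of the resulting graph. By Lemma~\ref{lem:unique}, $\Delta_0$ is pure of dimension $3g$, and each ridge extends to a facet in exactly two ways, by the two twins of one vertex. So $\Delta_0$ is a flag weak pseudomanifold, with
\[
2^{3g+1}u^{2g}e(B)^g=(2^{g+1}-o(1))(2tu)^{2g}
\]
facets. Let $\Delta$ be $\Delta_0$ if $c=0$, its suspension if $c=1$, and its join with a cycle of length $2tu$ if $c=2$. Then $\Delta$ is a flag weak $(d-1)$-pseudomanifold.

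Call the doubled classes $X_i,X'_i$, and the cycle if it is present, the \emph{large} classes. There are $r$ of them, each of size $(1-o(1))2tu$. The remaining vertices number $o(tu)$, because $|Z|\le t$ and $L\le t^{1+o(1)}$, while $g$ is fixed. So $\Delta$ has $n=(1+o(1))2rtu$ vertices, and
\[
f_{d-1}(\Delta)\ge(2^{g+1}-o(1))(2tu)^r\ge(4-o(1))(n/r)^r .
\]
Between any two large classes only $o(n^2)$ edges are missing. By flagness,
\begin{equation}\label{eq:cliques}
f_{k-1}(\Delta)\ge\Big(\binom rk-o(1)\Big)\Big(\frac nr\Big)^k\qquad\text{for }2\le k\le r .
\end{equation}
The case $k=2$ is the asserted bound on $f_1(\Delta)$.

Now let $d=2m$. Then $r\ge m$, and $J_m(n)$ has at most $(n/m)^m$ facets. Thus $\Delta$ has more facets than $J_m(n)$ for large $n$.

Finally, let $m\ge5$, so that $r\ge m+1$. For $2\le k\le m$ we have
\[
f_{k-1}(J_m(n))=\Big(\binom mk+o(1)\Big)\Big(\frac nm\Big)^k .
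\]
This is smaller than \eqref{eq:cliques} for large $n$, since $\binom xkx^{-k}=\frac1{k!}\prod_{j<k}(1-\frac jx)$ is strictly increasing for $x\ge k$. For $m<k\le d$ we have $f_{k-1}(J_m(n))=O(n^m)$. On the other hand, $\Delta$ is pure, so $f_{k-1}(\Delta)\ge f_m(\Delta)/\binom k{m+1}$, and by \eqref{eq:cliques} this is at least a positive constant times $n^{m+1}$.
\end{proof}

\end{document}
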